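# A short proof of the homomorphism threshold of clique fans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T^s_{r,k}$ consist of $k$ copies of $K_r$ glued along a common $K_s$. Huang, Rong and Shangguan proved that its homomorphism threshold is $\frac{2r-5}{2r-3}$. We give a short proof. Above this minimum degree, a weighted count shows that among any three vertices of an $r$-clique, one can be exchanged for a new vertex. It follows that a maximal $T^s_{r,k}$-free graph becomes a *maximal* $K_r$-free graph after deleting boundedly many vertices. We also include a short proof of the clique case, so the upper bound is self-contained.

## 1. Introduction

The *homomorphism threshold* $\delta_{\mathrm{hom}}(H)$ is the infimum of the $\alpha\ge0$ for which there is a finite $H$-free graph $\Gamma$ such that every $H$-free graph $G$ with $\delta(G)\ge\alpha|V(G)|$ has a homomorphism to $\Gamma$. Let $T^s_{r,k}$ be the union of $k$ copies of $K_r$ that share $s$ vertices and are otherwise disjoint.

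**Theorem 1** (Huang, Rong and Shangguan [8]). *For all integers $r\ge3$, $k\ge1$ and $1\le s\le r$,*
$$\delta_{\mathrm{hom}}(T^s_{r,k})=\frac{2r-5}{2r-3}.$$
*Moreover, for every $\varepsilon>0$ there is $C=C(r,k,\varepsilon)$ such that every maximal $T^s_{r,k}$-free graph $G$ with $\delta(G)\ge\left(\frac{2r-5}{2r-3}+\varepsilon\right)|V(G)|$ is a blow-up of a $T^s_{r,k}$-free graph on at most $C$ vertices.*

Here an $H$-free graph is *maximal* if adding any missing edge creates a copy of $H$. A *blow-up* replaces vertices by nonempty independent sets and edges by complete bipartite graphs.

### Previous work

Answering a question of Thomassen [14], Łuczak [11] proved that $\delta_{\mathrm{hom}}(K_3)=1/3$. Goddard and Lyle [6] determined $\delta_{\mathrm{hom}}(K_r)$ for all $r$; see also Nikiforov [12]. Oberkampf and Schacht [13] and Liu, Shangguan, Skokan and Xu [9] gave other proofs of the clique case, with better bounds. The lower bound in Theorem 1 comes from a construction of Hajnal [4], and is also a case of the classification of chromatic thresholds [1]. See [7] for a recent survey.

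To our knowledge, the only previous proof of Theorem 1 is the one in [8]. It first proves three counting lemmas, which extend a lemma of Fox and Wigderson [5]. In the main case $s=1$, it deletes the endpoints of all "heavy" edges. It then applies the clique theorem of [9] to the remaining graph and to the neighbourhood of each deleted vertex. An induction on the overlap of two almost complete cliques, with several cases, bounds the matchings of non-edges between the resulting parts. König's theorem and a further refinement finish the proof. The case $r=3$ is treated separately.

### What is new

We reduce Theorem 1 directly to the clique case, by the following structural statement.

**Theorem 2.** *Let $0<\varepsilon<1$, and let $G$ be a maximal $T^s_{r,k}$-free graph on $n\ge 2^rk^2r^2/\varepsilon^2$ vertices with $\delta(G)\ge\left(\frac{2r-5}{2r-3}+\varepsilon\right)n$. Then there is a set $F$ of at most $k^2r^2/\varepsilon$ vertices such that $G-F$ is a maximal $K_r$-free graph. If $s\ge2$, one can take $F=\emptyset$.*

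The case $s\ge2$ is essentially in [8], as is the existence of a bounded set that meets every $K_r$ in at least two vertices. The new point is that $G-F$ is still **maximal**. This makes the matching lemma of [8], its induction, and König's theorem unnecessary.

Our only tool for Theorem 2 is a single double count (Lemma 3). We count no cliques, define no heavy edges, and treat all $r\ge3$ together. The proof also gives $C=2^{O_{r,k}(\varepsilon^{-3})}$. For $s=1$ and $r\ge4$, the bound obtained in [8] is doubly exponential in a power of $1/\varepsilon$.

Sections 2 and 3 prove Theorem 2. The two results that [8] quotes, the clique case and the lower bound, are reproved in Sections 4 and 5 for completeness. The upper bound uses no outside result beyond the inequalities of Markov and Chebyshev. The lower bound uses Lovász's theorem on Kneser graphs.

### Notation

Throughout, $H=T^s_{r,k}$, $q=2r-3$ and $0<\varepsilon<1$. Thus $\frac{2r-5}{2r-3}=1-\frac2q$. An *$r$-clique* is a set of $r$ pairwise adjacent vertices. For a vertex $v$ of an $n$-vertex graph $G$, let $M(v)=V(G)\setminus N(v)$; note that $v\in M(v)$. We call $G$ *$\varepsilon$-dense* if $\delta(G)\ge(1-\frac2q+\varepsilon)n$, that is, if
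$$|M(v)|\le\Big(\frac2q-\varepsilon\Big)n\qquad\text{for every vertex }v. \tag{1}$$
Adding edges preserves this property.

## 2. The exchange lemma

**Lemma 3.** *Let $K$ be an $r$-clique in an $\varepsilon$-dense graph on $n$ vertices, and let $A\subseteq K$ with $|A|=3$. Then at least $\varepsilon n$ vertices are adjacent to all of $K\setminus A$ and to at least two vertices of $A$.*

*In particular, if $Z\supseteq K$ and $|Z|<\varepsilon n$, then there are $u\in A$ and $v\notin Z$ such that $K-u+v$ is an $r$-clique.*

*Proof.* Give weight $1$ to each vertex of $A$ and weight $2$ to each vertex of $K\setminus A$. The total weight is $3+2(r-3)=q$. For any vertex $v$, let $\mu(v)$ be the weight of $K\cap M(v)$. The vertices we want are those with $\mu(v)\le1$. If there are $g$ of them, then double counting and (1) give
$$2(n-g)\le\sum_v\mu(v)\le q\Big(\frac2q-\varepsilon\Big)n=2n-q\varepsilon n .$$
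Hence $g\ge q\varepsilon n/2\ge\varepsilon n$. For the last statement, take such a vertex $v$ outside $Z$. ∎

Lemma 3 can be seen as a one-step form of the Fox–Wigderson lemma [5] that every $K_r$ in such a graph has an edge lying in many copies of $K_r$. An unweighted count over distinct vertices appears in [8, Lemma 2.1]. The weights let us control which vertices may leave the clique. Degree counts of this kind are familiar from proofs of the Andrásfai–Erdős–Sós theorem, such as [3].

## 3. Proof of Theorem 2

The assumption on $n$ gives $\varepsilon n>2^rkr$ and $\varepsilon n>2k^2r^2/\varepsilon$.

### The case $s\ge2$

Suppose that $G$ has an $r$-clique $K$. An $r$-clique with more than $s$ vertices in $K$ has at least three, so Lemma 3 exchanges one of them for a vertex not used before. Starting from $K$, after $r-s$ exchanges we obtain an $r$-clique made of $s$ vertices of $K$ and $r-s$ new vertices.

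Run this process $k\binom rs$ times, always starting from $K$ and never reusing a new vertex. This is possible because at most $2^rkr<\varepsilon n$ vertices are involved. Some $k$ of the runs keep the same $s$ vertices of $K$, and their cliques form a copy of $H$, a contradiction.

So $G$ is $K_r$-free. Adding any edge creates a copy of $H$, and hence of $K_r$. Thus $G$ is maximal $K_r$-free.

### The case $s=1$

Since $T^1_{r,1}=T^r_{r,1}$, we may assume that $k\ge2$. We call the $k$ cliques forming a copy of $H$ its *blades*, and their common vertex its *centre*.

**Step 1. There is a set $F$ with $|F|\le k^2r^2/\varepsilon$ that contains at least two vertices of every $r$-clique of $G$.**

Take a maximal family of disjoint $r$-cliques. Let $t$ be their number and $X$ their union. For each of these cliques, Lemma 3 gives at least $\varepsilon n$ vertices with at least $r-1$ neighbours in it. No vertex has this property for $k$ of the cliques, since it would be the centre of a copy of $H$. So $t\varepsilon n\le(k-1)n$, and $|X|\le kr/\varepsilon$.

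For $x\in X$, let $Y_x$ be the union of a maximal family of disjoint $(r-1)$-cliques in $N(x)$. Since $G$ is $H$-free, $|Y_x|\le(k-1)(r-1)<kr$. Put
$$F=X\cup\bigcup_{x\in X}Y_x .$$
Then $|F|\le kr|X|\le k^2r^2/\varepsilon$. By the maximality of the families, every $r$-clique $K$ contains some $x\in X$, and then $K-x$ meets $Y_x$. So $|K\cap F|\ge2$.

**Step 2. The graph $G-F$ is maximal $K_r$-free.**

It is $K_r$-free by Step 1. Let $a,b\notin F$ be distinct and non-adjacent, and put $G^+=G+ab$. We must find an $r$-clique in $G^+-F$.

As $G$ is maximal $H$-free, $G^+$ contains a copy of $H$, and every such copy has a blade containing both $a$ and $b$. Choose a copy $H_0$ for which this blade $K$ has as few vertices in $F$ as possible. If $K\cap F=\emptyset$, we are done. Otherwise we apply Lemma 3 in $G^+$ with $Z=F\cup V(H_0)$, which has size at most $k^2r^2/\varepsilon+kr<\varepsilon n$.

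Suppose first that $|K\cap F|\ge2$. Then $\{a,b\}\cup(K\cap F)$ has at least four vertices, so it contains a triple $A$ that avoids the centre of $H_0$. Lemma 3 gives an $r$-clique $K'=K-u+v$ of $G^+$ with $u\in A$ and $v\notin Z$. Replacing the blade $K$ by $K'$ yields a copy of $H$ in $G^+$ that does not contain $u$. Every copy contains $a$ and $b$, so $u\in F$. Thus $K'$ contains $a$ and $b$ and has fewer vertices in $F$ than $K$ does. This contradicts the choice of $H_0$.

Hence $K\cap F=\{x\}$ for some vertex $x$. Lemma 3 with $A=\{a,b,x\}$ gives an $r$-clique $K'=K-u+v$ of $G^+$ with $u\in A$ and $v\notin Z$. Since $|K'\cap F|\le1$, Step 1 shows that $K'$ is not a clique of $G$. So $K'$ contains both $a$ and $b$. Therefore $u=x$, and $K'$ is an $r$-clique of $G^+-F$. ∎

## 4. The clique case

The next proposition is known, apart from the form of the bound [6, 9, 13]. Our proof takes the codegree estimates and the random sample from Oberkampf and Schacht [13]. It combines them with the fact that distinct neighbourhoods are far apart, which underlies [9] (see also [7]). Related sampling arguments appear in [2].

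**Proposition 4.** *An $\varepsilon$-dense maximal $K_r$-free graph $G$ has at most $2^{m+1}$ distinct neighbourhoods $N(v)$, where $m=\lceil\varepsilon^{-3}\rceil$.*

*Proof.* Let $n=|V(G)|$. For vertices $u,w$, possibly equal, put $p(u,w)=|M(u)\cap M(w)|/n$. We first show that
$$p(u,w)\le\frac1q-\varepsilon\ \text{ if }uw\in E(G),\qquad p(u,w)\ge\frac1q+\varepsilon\ \text{ otherwise.}\tag{2}$$
By (1), any set of at most $r-2$ vertices has at least
$$n-(r-2)\Big(\frac2q-\varepsilon\Big)n\ge\Big(\frac1q+\varepsilon\Big)n$$
common neighbours. In particular, every vertex and every edge lies in an $(r-1)$-clique.

If $uw\notin E(G)$, then $N(u)\cap N(w)$ contains an $(r-2)$-clique $Q$. This follows from maximality if $u\ne w$, and from the preceding remark if $u=w$. As $G$ is $K_r$-free, all common neighbours of $Q$ lie in $M(u)\cap M(w)$. So $p(u,w)\ge\frac1q+\varepsilon$.

If $uw\in E(G)$, take an $(r-1)$-clique $R$ containing $u$ and $w$. As $G$ is $K_r$-free, the sets $M(x)$ with $x\in R$ cover $V(G)$. They cover $M(u)\cap M(w)$ at least twice, so
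$$1+p(u,w)\le(r-1)\Big(\frac2q-\varepsilon\Big)\le1+\frac1q-\varepsilon .$$
This proves (2).

Next suppose that $N(u)\neq N(v)$, say $w\in N(u)\setminus N(v)$. Then (2) gives
$$|N(u)\,\triangle\,N(v)|\ge|M(v)\setminus M(u)|\ge\big(p(v,w)-p(u,w)\big)n\ge2\varepsilon n.\tag{3}$$

Let $U$ contain one vertex for each distinct neighbourhood. Choose vertices $x_1,\dots,x_m$ of $G$ independently and uniformly at random. For each vertex $u$, define
$$S(u)=\{i: x_i\in M(u)\},\qquad N^*(u)=\{w\in V(G):|S(u)\cap S(w)|<m/q\}.$$
For fixed $u$ and $w$, the variable $|S(u)\cap S(w)|$ is binomial, with mean $p(u,w)m$ and variance at most $m/4$. By (2), we can have $w\in N(u)\,\triangle\,N^*(u)$ only if this variable differs from its mean by at least $\varepsilon m$. By Chebyshev's inequality, that has probability at most $1/(4\varepsilon^2m)\le\varepsilon/4$.

Call $u$ *good* if $|N(u)\,\triangle\,N^*(u)|<\varepsilon n$. By Markov's inequality, each $u$ is good with probability at least $3/4$. Fix a sample for which at least half of $U$ is good. If $u,v\in U$ are good and $S(u)=S(v)$, then $N^*(u)=N^*(v)$. Hence $|N(u)\,\triangle\,N(v)|<2\varepsilon n$, and $u=v$ by (3). There are only $2^m$ possible sets $S(u)$, so $|U|/2\le2^m$. ∎

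## 5. Proof of Theorem 1

### The upper bound

Let $G$ be an $\varepsilon$-dense maximal $H$-free graph on $n$ vertices. Suppose first that $n\ge2^rk^2r^2/\varepsilon^2$, and take $F$ from Theorem 2. Since $|F|\le\varepsilon n/2$, the maximal $K_r$-free graph $G-F$ is $(\varepsilon/2)$-dense. The neighbourhood of a vertex outside $F$ is determined by its neighbourhoods in $F$ and in $G-F$. By Proposition 4, $G$ therefore has at most
$$|F|+2^{|F|}\cdot2^{\lceil8\varepsilon^{-3}\rceil+1}$$
distinct neighbourhoods. If instead $n<2^rk^2r^2/\varepsilon^2$, it has at most $n$. In both cases the number is at most some $C=C(r,k,\varepsilon)=2^{O_{r,k}(\varepsilon^{-3})}$.

Partition $V(G)$ into classes of vertices with equal neighbourhoods. Each class is independent, and any two classes are joined completely or not at all. So $G$ is a blow-up of the subgraph induced by one vertex from each class. This subgraph is $H$-free and has at most $C$ vertices, which proves the second assertion of Theorem 1.

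Let $\Gamma$ be the disjoint union of all $H$-free graphs on at most $C$ vertices, one of each isomorphism type. It is $H$-free because $H$ is connected. Every $\varepsilon$-dense $H$-free graph is a spanning subgraph of a maximal one, and so has a homomorphism to $\Gamma$. As $\varepsilon$ was arbitrary, $\delta_{\mathrm{hom}}(H)\le1-\frac2q$.

### The lower bound

We recall Hajnal's construction [4] and its standard extension to $K_r$. The Kneser graph $KG(2t+d,t)$ has the $t$-subsets of $\{1,\dots,2t+d\}$ as vertices, with disjoint sets adjacent. Lovász [10] proved that its chromatic number is $d+2$.

Let $t>d\ge1$ and $h=2t+d$. Take $KG(h,t)$ together with disjoint sets $W_1,\dots,W_h$ of $2\ell$ new vertices each and a set $B$ of $h\ell$ new vertices. Join $B$ completely to $W=\bigcup_iW_i$, and join each Kneser vertex $I$ completely to $\bigcup_{i\in I}W_i$.

This graph is triangle-free. Indeed, $W$ is independent and contains all neighbours of $B$, so a triangle would contain two adjacent Kneser vertices. These are disjoint sets, so they have no common neighbour in $W$. They have none in the Kneser graph either, because $3t>h$.

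Now add $r-3$ independent sets of size $2h\ell$, each joined to all vertices outside it. The resulting graph is $K_r$-free, hence $H$-free, and has chromatic number at least $d+2$. For fixed $t$ and $d$, it has $qh\ell+O(1)$ vertices, and each vertex has at most $(2h+d)\ell+O(1)$ non-neighbours. So as $\ell\to\infty$, the ratio of its minimum degree to its order is at least
$$1-\frac2q-\frac{d}{qh}-o(1).$$
Given $\alpha<1-\frac2q$ and any $d$, this exceeds $\alpha$ if we take $t$ and then $\ell$ large. These graphs have unbounded chromatic number, so they cannot all map to one finite graph. Hence $\delta_{\mathrm{hom}}(H)\ge1-\frac2q=\frac{2r-5}{2r-3}$. ∎

## References

1. P. Allen, J. Böttcher, S. Griffiths, Y. Kohayakawa and R. Morris, The chromatic thresholds of graphs, *Adv. Math.* 235 (2013), 261–295.
2. R. Bourneuf, P. Charbit and S. Thomassé, A dense neighborhood lemma: applications of partial concept classes to domination and chromatic number, arXiv:2504.02992.
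3. S. Brandt, On the structure of graphs with bounded clique number, *Combinatorica* 23 (2003), 693–696.
4. P. Erdős and M. Simonovits, On a valence problem in extremal graph theory, *Discrete Math.* 5 (1973), 323–334.
5. J. Fox and Y. Wigderson, Minimum degree and the graph removal lemma, *J. Graph Theory* 102 (2023); arXiv:2105.09194.
6. W. Goddard and J. Lyle, Dense graphs with small clique number, *J. Graph Theory* 66 (2011), 319–331.
7. X. Huang and H. Liu, Minimum-degree thresholds beyond bounded colourability, arXiv:2610.39759.
8. X. Huang, M. Rong and C. Shangguan, Exact homomorphism thresholds beyond cliques, arXiv:2607.28241.
9. H. Liu, C. Shangguan, J. Skokan and Z. Xu, Beyond chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up phenomenon, arXiv:2403.17910.
10. L. Lovász, Kneser's conjecture, chromatic number, and homotopy, *J. Combin. Theory Ser. A* 25 (1978), 319–324.
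11. T. Łuczak, On the structure of triangle-free graphs of large minimum degree, *Combinatorica* 26 (2006), 489–493.
12. V. Nikiforov, Chromatic number and minimum degree of $K_r$-free graphs, arXiv:1001.2070.
13. H. Oberkampf and M. Schacht, On the structure of dense graphs with bounded clique number, *Combin. Probab. Comput.* 29 (2020); arXiv:1602.02302.
14. C. Thomassen, On the chromatic number of triangle-free graphs of large minimum degree, *Combinatorica* 22 (2002), 591–596.
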